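\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{coro}[lemm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lemm]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[lemm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\tR}{\tilde{R}}
\newcommand{\tS}{\tilde{\Sigma}}
\newcommand{\Hit}{\mathsf{Hit}}
\newcommand{\Heck}{\mathsf{Heck}}
\newcommand{\Eig}{\mathsf{Eig}}
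\newcommand{\Prym}{\mathsf{Prym}}
\newcommand{\Pic}{\mathsf{Pic}}
\newcommand{\Nm}{\mathsf{Nm}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Iso}{\mathsf{Iso}}
\newcommand{\TF}{\mathsf{TF}}
\newcommand{\Bun}{\mathsf{Bun}}
\newcommand{\gr}{\mathsf{gr}}
\newcommand{\Ad}{\mathsf{Ad}}

\begin{document}
\title[Semi-Abelian Stratifications]{Semi-Abelian Stratifications of Singular Hitchin Fibres in Arbitrary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every fibre of the $\SL(n,\C)$-Hitchin map with irreducible and reduced spectral curve has a finite stratification on whose strata the eigenline bundle map is a $(\C^*)^r\times\C^s$-bundle over the Prym variety of the normalised spectral curve. There is no condition on the rank or on the singularities. For $n=2$ this is a theorem of Horn. More generally, we stratify the stack of torsion-free sheaves of any rank on any reduced curve with planar singularities by iterated bundles over stacks of quasi-parabolic bundles on the normalisation. For twisting line bundles of large even degree, we show that the semi-abelian stratification fails for every other simple simply connected group of rank at least three.
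\end{abstract}

\maketitle

\section{Introduction}
Hitchin's integrable system \cite{Hi87a,Hi87b} describes a general Higgs bundle on a compact Riemann surface by a line bundle on a smooth spectral curve. This description breaks down on the singular fibres, which are the ones that connect Higgs bundles to orbital integrals and to plane curve singularities \cite{Ng10}. The subject of this paper is the data one has to add to a line bundle in order to recover a Higgs bundle in such a fibre. \\

Let $X$ be a compact connected Riemann surface and let $M,\Delta$ be line bundles on $X$. Let $\mathcal{M}$ be the moduli space of polystable Higgs bundles $(E,\Phi\colon E\to E\otimes M)$ of rank $n$ with $\det E\cong\Delta$ and $\mathrm{tr}\,\Phi=0$. The classical $\SL(n,\C)$-case is $M=K_X$ and $\Delta=\O_X$. The characteristic polynomial defines the Hitchin map
\[ \Hit\colon \mathcal{M}\to\bigoplus_{i=2}^n H^0(X,M^i). \]
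A point $a$ of the base defines a spectral curve $\Sigma\subset\mathsf{Tot}(M)$. Suppose that $\Sigma$ is irreducible and reduced, and let $\tilde\pi\colon\tS\to X$ be the covering by its normalisation. Put $\Prym(\tS)=\Nm^{-1}(\O_X)\subset\Pic(\tS)$. The tautological section $\lambda$ of $\tilde\pi^*M$ gives the eigenline bundle map
\[ \Eig\colon \Hit^{-1}(a)\to\Pic(\tS),\qquad (E,\Phi)\mapsto\ker(\tilde\pi^*\Phi-\lambda), \]
which is not continuous in general.

Horn \cite{Ho20a} treated $n=2$, where $a$ is a quadratic differential. He proved that if $a$ has a zero of odd order, then $\Hit^{-1}(a)$ has finitely many strata on which $\Eig$ is a $(\C^*)^r\times\C^s$-bundle over a torsor under $\Prym(\tS)$. If all zeros are even, he described the strata as double coverings of such bundles. The same fibres had been studied by Gothen and Oliveira \cite{GO13}. In \cite{Ho20b} the result was transferred to those symplectic and odd orthogonal Hitchin fibres which reduce to rank two. Our main theorem removes the restriction on the rank and every restriction on the singularities.

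\begin{theo}[Thm.~\ref{theo:main}]\label{intro:main}
Let $n\geq2$ and let the spectral curve of $a$ be irreducible and reduced. There is a finite stratification
\[ \Hit^{-1}(a)=\bigsqcup_{i\in I}\cS_i \]
such that $\Eig$ makes each $\cS_i$ a Zariski locally trivial $(\C^*)^{r_i}\times\C^{s_i}$-bundle over a torsor under $\Prym(\tS)$. More precisely, $\cS_i$ is a $\C^{s_i}$-bundle over a torsor under a commutative group which is an extension of $\Prym(\tS)$ by $(\C^*)^{r_i}$.
\end{theo}

In rank two a stratum consists of the Higgs bundles with a given local normal form. This cannot work in general: a plane curve singularity has finitely many torsion-free modules of rank one only if it is of type ADE \cite{GK85}. Our strata contain continuous families of local types.

The construction needs neither irreducibility nor rank one. Call an iterated bundle a \emph{tower} if each step is a torsor under a vector bundle or the bundle of isomorphisms between two vector bundles (see Definition~\ref{defi:tower} for the bundles that are allowed).

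\begin{theo}[Thm.~\ref{theo:stack}, Cor.~\ref{coro:stack}]\label{intro:stack}
Let $C$ be a reduced projective curve with planar singularities. The stack of torsion-free sheaves on $C$, with any fixed positive ranks on the components, has a finite stratification by towers over stacks of quasi-parabolic vector bundles on the normalisation of $C$. This applies to the generically semisimple Higgs bundles in every fibre of the $\GL(n,\C)$-Hitchin stack, and hence to the whole fibre if the spectral curve is reduced.
\end{theo}

Both theorems come from a local result on the parameter spaces of Hecke transformations. In rank one it reads as follows.

\begin{theo}[Thm.~\ref{theo:local}, Cor.~\ref{coro:cells}]\label{intro:local}
Let $R$ be the complete local ring of a reduced plane curve singularity, with any number of branches, and let $\tR$ be its normalisation. For every $k$, the variety of $R$-submodules $L\subset\tR$ with $\tR L=\tR$ and $\dim\tR/L=k$ has an $\tR^\times$-invariant stratification by varieties $(\C^*)^r\times\C^s$.
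\end{theo}

Translates of these varieties partition the affine Springer fibres of $\GL(n)$. Pavings by affine spaces have been constructed for special singularities \cite{LS91,Pi07,GMO22}. Kivinen and Tsai \cite{KT22} proved that the point counts of local compactified Jacobians are polynomials. The closest work is by Oblomkov, who showed for singularities with one branch, in every rank, that the point counts \cite{Ob26a} and the classes in the Grothendieck ring \cite{Ob26b} of these parameter spaces are polynomials. These arguments involve subtraction, so they give identities of numbers or classes and not stratifications.

We follow \cite{Ob26a,Ob26b} in using chains of lattices and induction along blow-ups. To avoid subtraction, we allow chains whose members are not $R$-modules and record their full position relative to the Higgs field. Such chains can be simplified by B\'edard's refinement procedure \cite{Be85} and by a version for partial flags of the reduction method of Deligne and Lusztig \cite{DL76}. The combinatorics is that of cyclic shifts \cite{GP93} and of He's partial conjugation \cite{He07}. We prove what we need of it. The simplified chains can then be carried through every change of coordinates in the resolution of $R$.

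It is natural to ask for Theorem~\ref{intro:main} for other structure groups, with irreducibility of $\Sigma$ replaced by anisotropy of $a$. Bernstein and Kazhdan \cite[Appendix]{KL88} found an elliptic curve in an affine Springer fibre of $\mathsf{Sp}(6)$. Examples of this kind give a negative answer.

\begin{theo}[Thm.~\ref{theo:other}]\label{intro:other}
Let $G$ be a simple simply connected group of rank at least three which is not of type $A$. If $\deg M$ is even and sufficiently large, then the analogue of Theorem~\ref{intro:main} fails for some anisotropic $G$-Hitchin fibre.
\end{theo}

Some cases are not covered. For reducible spectral curves we do not show that semistability is constant on strata, so our result there concerns the stack and not the moduli space. We do not treat Higgs fields with a generically non-zero nilpotent part, and Theorem~\ref{intro:main} is false for non-reduced spectral curves (Remark~\ref{rema:nilp}). The groups $\mathsf{Sp}(4)$ and $G_2$ are left open. \\

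\noindent\textbf{Structure}\quad Section~\ref{sec:prel} fixes conventions and introduces towers. Section~\ref{sec:norm} reduces the problem to a local space of Hecke parameters. In Section~\ref{sec:chains} we study chains of Hecke transformations, and in Section~\ref{sec:local} we use them to stratify the Hecke parameters. The global results are deduced in Section~\ref{sec:global}. Section~\ref{sec:other} deals with other structure groups.

\section{Preliminaries}\label{sec:prel}
We work algebraically over $\C$. All varieties and stacks, including Hitchin fibres, carry the reduced structure. A \emph{stratification} is a finite partition into locally closed subsets which can be numbered so that $\cS_1\cup\dots\cup\cS_k$ is closed for every $k$. Stratifying each stratum gives a stratification again.

Over a reduced base, a map of vector bundles of constant rank has subbundles as kernel and image. Hence sums and intersections of subspaces define morphisms wherever their dimensions are constant. We use this without further comment.

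\subsection{Spectral curves}
Let $a$ be any characteristic polynomial of degree $n$. Let $\pi\colon\Sigma\to X$ be its reduced spectral curve, and let $m_i$ be the multiplicities of the irreducible factors of $a$. The curve $\Sigma$ lies on a smooth surface, so its singularities are planar. A Higgs field with characteristic polynomial $a$ is generically semisimple if and only if it satisfies the equation of $\Sigma$. So, as in \cite{BNR89}, the functor $\cF\mapsto\pi_*\cF$ identifies the torsion-free sheaves on $\Sigma$ of ranks $m_i$ with these Higgs bundles. The same holds in families over a reduced base.

If $a$ is irreducible, then all these Higgs bundles are stable. In this case $\Hit^{-1}(a)$ is the locus $\det\pi_*\cF\cong\Delta$ in the compactified Jacobian of $\Sigma$. The latter is the fine moduli space of torsion-free sheaves of rank one which are trivialised at a fixed smooth point.

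\subsection{Towers}
\begin{defi}\label{defi:tower}
Let $Z_0$ be a variety or stack with a finite collection of vector bundles, called \emph{tautological}. A vector bundle on a space over $Z_0$ is \emph{admissible} if it has a filtration by subbundles whose quotients are isomorphic to pullbacks of tautological bundles. A \emph{tower} over $Z_0$ is a composite $Z_k\to\dots\to Z_0$ in which each $Z_{j+1}\to Z_j$ is either the bundle $\Iso(E,E')$ or a torsor under $\Hom(E,E')$, for admissible bundles $E,E'$ on $Z_j$. If a group acts, all these data are required to be equivariant.
\end{defi}

A product of towers is a tower over the product of the bases.

\begin{lemm}\label{lemm:rankone}
Suppose that the tautological bundles are line bundles $N_b$. Then every tower over $Z_0$ has a stratification, invariant in the equivariant case, such that each stratum is an iterated torsor under line bundles $\Hom(N_b,N_{b'})$ over a fibre product
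\[ \Iso(N_{b_1},N_{b_1'})\times_{Z_0}\dots\times_{Z_0}\Iso(N_{b_r},N_{b_r'}). \]
If $Z_0$ is a variety, each stratum is a Zariski locally trivial $(\C^*)^r\times\C^s$-bundle over it.
\end{lemm}
\begin{proof}
We first stratify so that only tautological $E,E'$ occur. It is enough to treat one step. A torsor under a filtered vector bundle is an iterated torsor under its graded pieces. For $\Iso(E,E')$ we use induction on the rank. Let $E_\bullet,E'_\bullet$ be the filtrations, and stratify by the least $k$ such that the isomorphism $\phi$ maps the line $E_1$ into $E'_k$. On such a stratum, $\phi$ is obtained by choosing successively
\begin{itemize}
\item[i)] an isomorphism $E_1\to E'_k/E'_{k-1}$,
\item[ii)] a lift $E_1\to E'_k$,
\item[iii)] an isomorphism $E/E_1\to E'/\phi(E_1)$,
\item[iv)] a map $E\to E'$ inducing ii) and iii).
\end{itemize}
Steps ii) and iv) are torsors under $\Hom(E_1,E'_{k-1})$ and $\Hom(E/E_1,E_1)$. The bundles in iii) are admissible of smaller rank.

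Now all $\Iso$-steps are pulled back from $Z_0$, so they can be performed first. Over an affine open subset of $Z_0$ trivialising the $N_b$, every stage is affine and every step is trivial.
\end{proof}

\section{Torsion-Free Sheaves and the Normalised Curve}\label{sec:norm}
Let $B$ be a finite set, the set of branches, and put
\[ \tR=\prod_{b\in B}\C[[t_b]],\qquad \Lambda=\bigoplus_{b\in B}\Lambda_b,\qquad \Gamma=\Aut_{\tR}(\Lambda), \]
where $\Lambda_b$ is a free $\C[[t_b]]$-module of finite positive rank. Let $R\subset\tR$ be a subalgebra which contains an ideal $\mathfrak{c}$ of $\tR$ of finite codimension.

\begin{defi}
The variety of \emph{Hecke parameters} of colength $k$ is
\[ \Heck^k(R,\Lambda)=\{L\subset\Lambda\mid RL=L,\ \tR L=\Lambda,\ \dim\Lambda/L=k\}. \]
\end{defi}

Every such $L$ contains $\mathfrak{c}L=\mathfrak{c}\Lambda$. So this is a locally closed subvariety of a Grassmannian. Here and below, $\Gamma$ acts through the algebraic group of automorphisms of a sufficiently large finite length quotient of $\Lambda$, and we identify it with this group.

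Let $C$ be a reduced projective curve with normalisation $\nu\colon\tilde C\to C$, and fix positive ranks on its components. Let $\TF$ be the stack of torsion-free sheaves on $C$ of these ranks, and $\Bun$ the stack of vector bundles on $\tilde C$ of these ranks. For $\cF\in\TF$ put $\tilde\cF=\nu^*\cF/\text{torsion}$. Then $\cF\subset\nu_*\tilde\cF$, and the quotient is supported at the singular points.

Each singular point $c$ gives data $R_c,\Lambda_c,\Gamma_c$ as above, where $R_c$ is the completed local ring. Let $\widehat\Bun\to\Bun$ be the $\prod_c\Gamma_c$-torsor of trivialisations to high order at the preimages of the singular points. The following description is standard.

\begin{prop}\label{prop:global}
The loci $\TF^{\mathbf k}$ on which $\nu_*\tilde\cF/\cF$ has length $k_c$ at each $c$ stratify $\TF$. On $\TF^{\mathbf k}$ the map $\cF\mapsto\tilde\cF$ is a morphism to $\Bun$, and over $\Bun$ we have
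\[ \TF^{\mathbf k}\cong\widehat\Bun\times^{\prod_c\Gamma_c}\prod_c\Heck^{k_c}(R_c,\Lambda_c). \]
\end{prop}
\begin{proof}
Choose an effective Cartier divisor $D$, supported at the singular points, with $\nu_*\O_{\tilde C}\subset\O_C(D)$. Let $\cF$ be a flat family of torsion-free sheaves over a reduced base $T$. Then $\cF/\cF(-D)$ and $\cF(D)/\cF$ are vector bundles on $T$. Generators of $\nu_*\O_{\tilde C}$ near $D$ define a bundle map
\[ (\cF/\cF(-D))^{\oplus N}\to\cF(D)/\cF, \]
whose image at a point of $T$ is $\nu_*\tilde\cF/\cF$. So the numbers $k_c$ are bounded and semicontinuous.

Where they are constant, the image is a subbundle. Then $\nu_*\O_{\tilde C}\cdot\cF$ is flat over $T$ and its formation commutes with base change. It is a family of torsion-free sheaves on a smooth curve, hence of vector bundles. After trivialising it to high order at the branches, the subsheaf $\cF$ defines a morphism to $\prod_c\Heck^{k_c}$. Conversely, a family of trivialised bundles and of Hecke parameters defines a flat family of subsheaves. These constructions are mutually inverse. Since both stacks are reduced, this proves the claim.
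\end{proof}

\section{Chains of Hecke Transformations}\label{sec:chains}
We keep $\tR,\Lambda,\Gamma$. Let $\FF=\prod_b\C((t_b))$, with valuations $v_b$, and let $V=\Lambda\otimes_{\tR}\FF$.

\subsection{Chains and their positions}
\begin{defi}
A pair $(x,y)$ of non-zero-divisors of $\tR$ is a pair of \emph{coordinates} if $v_b(x)>0$ for all $b$ and $\FF=\C((x))[y]$. We then put $R=\C[[x]][y]$.

A \emph{chain} of period $p$ for $(x,y)$ is a strictly decreasing sequence $(L_i)_{i\in\Z}$ of $\C[[x]]$-lattices in $V$ such that
\[ L_{i+p}=xL_i,\qquad yL_0\subset L_0,\qquad \tR L_0=\Lambda. \]
We write $\gr_i=L_i/L_{i+1}$ and $d_i=\dim\gr_i$.
\end{defi}

Both $R$ and $\tR$ are $\C[[x]]$-lattices in $\FF$, so $R$ contains $x^N\tR$ for some $N$. A chain is a Hecke parameter $L_0$ for $R$ together with an arbitrary flag in $L_0/xL_0$. So the chains form a variety, on which $\Gamma$ acts. The other lattices $L_i$ need not be stable under $y$.

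Any two periodic chains of lattices have a common adapted basis. Hence there are subspaces $V_{ij}\subset V$ with $xV_{ij}=V_{i+p,j+p}$ and
\begin{equation}\label{equ:split}
L_k=\prod_{i\geq k}V_{ij},\qquad yL_k=\prod_{j\geq k}V_{ij}.
\end{equation}
The matrix $A=(a_{ij})=(\dim V_{ij})$, together with the period, is the \emph{position} of the chain. Its $i$-th row and its $i$-th column both have sum $d_i$. Knowing $A$ is equivalent to knowing the $d_i$ and all numbers $\dim(L_i+yL_j)/L_i$. These numbers are semicontinuous, and $a_{ij}=0$ for $|i-j|$ above a bound independent of the chain. So the varieties
\[ Y_A=\{\text{chains of position }A\} \]
form a $\Gamma$-invariant stratification.

By \eqref{equ:split}, the matrix $A$ determines all inclusions and relative dimensions among the lattices built from the $L_i$ and $yL_j$ by sums and intersections. The same holds with $y^{-1}$ in place of $y$.

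\begin{defi}
The variety $Y_A$ is \emph{good} if it has a $\Gamma$-invariant stratification with the following properties.
\begin{itemize}
\item[i)] Each stratum is an equivariant tower over a product of partial flag varieties of the spaces $\Lambda_b/t_b\Lambda_b$, one for each $b$. The tautological bundles are the graded pieces of the flags.
\item[ii)] On each stratum the bundles $\gr_i$ are admissible.
\end{itemize}
The empty variety is good.
\end{defi}

Our aim is to show that every $Y_A$ is good. Condition ii) is needed for the induction.

\begin{lemm}\label{lemm:insert}
Suppose that, for some $i,j$ and some sign, the lattice
\[ L'=(y^{\pm1}L_j\cap L_i)+L_{i+1} \]
lies strictly between $L_{i+1}$ and $L_i$ on $Y_A$. Inserting the lattices $x^kL'$ into the chain, and keeping $L_0$, is an isomorphism from $Y_A$ onto a union of varieties $Y_{A'}$ of period $p+1$. If these are good, then so is $Y_A$.
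\end{lemm}
\begin{proof}
The position of a chain of period $p+1$ determines the position of the shorter chain. It also determines whether the additional lattice equals $L'$. So the image is a union of varieties $Y_{A'}$, and forgetting is the inverse map. The old graded pieces are extensions of the new ones.
\end{proof}

If a row of $A$ has two non-zero entries, then the lemma applies. Otherwise every row, and hence by periodicity every column, has exactly one. We then call $A$ \emph{monomial}. Its \emph{permutation} is the bijection $w\colon\Z\to\Z$ with $a_{w(j),j}\neq0$. It satisfies $w(j+p)=w(j)+p$ and $d_{w(j)}=d_j$, and its length is
\[ \ell(w)=\#\{(j,j')\mid 0\leq j<p,\ j<j',\ w(j)>w(j')\}. \]
For $0\leq i\leq p-2$, let $s_i$ interchange $i+kp$ and $i+1+kp$ for all $k$. These are the only \emph{simple reflections} we use. They generate the symmetric group $S_p$, and they correspond to changes of a chain which keep $L_0$.

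\subsection{Reduction}
Let $\cC$ be a set of lattices. A position $A$ is \emph{bad for $\cC$} if $Y_A$ is not good and $L_0\in\cC$ for all chains in $Y_A$. Suppose that such positions exist. The period is at most $\dim_{\C((x))}V$. By Lemma~\ref{lemm:insert}, the bad positions of maximal period are monomial. Among their permutations, we call those of minimal length \emph{critical}.

\begin{prop}\label{prop:shift}
If $w$ is critical and $s$ is a simple reflection with $\ell(sws)\leq\ell(w)$, then $sws$ is critical.
\end{prop}
\begin{proof}
Let $s=s_i$ and let $A$ be a bad position with permutation $w$. We may assume $sws\neq w$. Deleting the lattices $x^kL_{i+1}$ from a chain in $Y_A$ gives a chain $\bar L$ of period $p-1$. Its position $\bar A$ arises from $A$ by merging the rows $i,i+1$ and the columns $i,i+1$, periodically. Since $sws\neq w$, the set $\{i,i+1\}$ is not mapped by $w$ to one of its translates by $p\Z$. So the merged row and the merged column each have exactly two non-zero entries. Therefore, for every $\bar L\in Y_{\bar A}$, the chains $y\bar L$ and $y^{-1}\bar L$ each induce exactly one proper non-zero subspace of
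\[ W=L_i/L_{i+2}. \]
Call these subspaces $P$ and $Q$, respectively.

A chain of period $p$ over $\bar L$ is given by a subspace $U=L_{i+1}/L_{i+2}$ of $W$. The way in which the merged row splits is the relative position of $U$ and $P$. Its two entries go undivided to different rows exactly when $U=P$ or $U\oplus P=W$. The entry further to the right goes to row $i+1$ in the first case and to row $i$ in the second. In both cases no entry is divided, so the longer chain induces on $yW$ the same subspace $yQ$ as $\bar L$ does. The merged column then splits in the same manner, according to the relative position of $U$ and $Q$. Thus the four permutations $w,sw,ws,sws$ correspond to the conditions
\[
\begin{array}{c|cc}
 & U=Q & U\oplus Q=W\\ \hline
U=P & w_0 & w_0s\\
U\oplus P=W & sw_0 & sw_0s
\end{array}
\]
where $\ell(sw_0)=\ell(w_0s)=\ell(w_0)+1$ and $\ell(sw_0s)=\ell(w_0)+2$.

Suppose $\ell(sws)=\ell(w)$. Then $\{w,sws\}=\{w_0s,sw_0\}$. Both corresponding varieties are isomorphic to the locus $P\oplus Q=W$ in $Y_{\bar A}$. Their graded pieces agree, because $P\cong W/Q$ and $Q\cong W/P$. Hence $sws$ is critical.

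Suppose $\ell(sws)<\ell(w)$. We show that $Y_A$ is good, which is a contradiction. Now $w=sw_0s$, and the fibre of $Y_A\to Y_{\bar A}$ is the variety of common complements of $P$ and $Q$. Since $Y_A$ is not empty, $\dim P=\dim Q$. So this map is surjective, and $L_0\in\cC$ on $Y_{\bar A}$.

Stratify $Y_{\bar A}$ by $r=\dim P/(P\cap Q)$. Choosing $U=P$ identifies each stratum with a variety $Y_{A_r}$ of period $p$. If $P=Q$ or $P\oplus Q=W$, then $A_r$ is monomial with permutation $w_0$ or $w_0s$, and these are shorter than $w$. In all other cases the flag
\[ 0\subset P\cap Q\subset P\subset P+Q\subset W \]
has a new member. By one or two applications of Lemma~\ref{lemm:insert} with $y^{-1}$, inserting this flag identifies $Y_{A_r}$ with a union of varieties of larger period. As $w$ is critical, all the varieties obtained are good. So $Y_{\bar A}$ is stratified by towers on which the graded pieces of this flag, and the remaining $\gr_j$, are admissible.

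Let $U$ be a common complement and put $U'=U\cap(P+Q)$. Then $U'$ maps isomorphically onto the graph of an isomorphism $P/(P\cap Q)\to Q/(P\cap Q)$. Conversely, the common complements are obtained by choosing successively
\begin{itemize}
\item[i)] an element of $\Iso(P/(P\cap Q),Q/(P\cap Q))$,
\item[ii)] a lift $U'\subset P+Q$ of its graph,
\item[iii)] a complement $U/U'$ of $(P+Q)/U'\cong P$ in $W/U'$.
\end{itemize}
Here $Q/(P\cap Q)\cong(P+Q)/P$ is admissible. Steps ii) and iii) are torsors under $\Hom(P/(P\cap Q),P\cap Q)$ and $\Hom(W/(P+Q),P)$. Finally, $U\cong W/P$ and $W/U\cong P$ are admissible. So $Y_A$ is good.
\end{proof}

In particular, moving the first letter of a reduced expression of a critical permutation to the end gives a critical permutation, provided that this letter lies in $S_p$. This leads to a normal form, which is a case of partial conjugation \cite{He07}.

\begin{lemm}\label{lemm:normal}
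Suppose that there is a bad position for $\cC$. Then there are a critical permutation $w=uz$ and a periodic partition of $\Z$ into intervals, called blocks, such that
\begin{itemize}
\item[i)] $0$ is the first element of a block,
\item[ii)] $z^{-1}$ is increasing on $[0,p)$, and $z$ permutes the blocks,
\item[iii)] $u\in S_p$ preserves every block.
\end{itemize}
Choose one block in each orbit of $z$ on the blocks modulo $p$. Then, without changing $z$, we can arrange that $u$ is the identity on all other blocks.
\end{lemm}
\begin{proof}
Every $w$ has a unique factorisation $w=uz$ with $u\in S_p$ and $z^{-1}$ increasing on $[0,p)$, and $\ell(w)=\ell(u)+\ell(z)$. Choose a critical $w$ with $\ell(u)$ minimal. Let $u=su'$ with $s$ simple and $\ell(u')<\ell(u)$. Then $u'zs$ is critical. By the choice of $w$, the map $sz^{-1}$ is not increasing on $[0,p)$. So $z^{-1}$ sends two adjacent elements of $[0,p)$ to a pair interchanged by $s$. This means that $s'=zsz^{-1}$ is a simple reflection, and $u'zs=(u's')z$ with $\ell(u's')=\ell(u)$.

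We can repeat this indefinitely. Hence every letter of a reduced word of $u$ belongs to the set $J$ of simple reflections $s$ for which $z^ksz^{-k}$ is simple for all $k\geq0$. Conjugation by $z$ permutes $J$. Take as blocks the orbits on $\Z$ of the group generated by $J$.

Finally, $u$ is a product of commuting factors $u_I$, one for each block $I$ modulo $p$. Moving the letters of $u_I$ to the end transports this factor to the block $z(I)$. Going around each orbit, we collect all factors on the chosen block.
\end{proof}

We call a bad position \emph{normal} if its permutation is as in Lemma~\ref{lemm:normal}. We call $L_j$ a \emph{boundary} member of the chain if $j$ is the first element of a block. For a normal position,
\begin{equation}\label{equ:boundary}
L_j\text{ is a boundary member}\ \Longrightarrow\ (yL_j\cap L_0)+xL_0\text{ is a boundary member.}
\end{equation}
Indeed, by \eqref{equ:split} this lattice is spanned modulo $xL_0$ by the rows $i\in[0,p)$ with $w^{-1}(i)\geq j$. Since $w^{-1}(i)$ and $z^{-1}(i)$ lie in the same block, this condition reads $z^{-1}(i)\geq j$. It defines a final segment of $[0,p)$ which is a union of blocks.

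\section{Stratification of the Hecke Parameters}\label{sec:local}
We show that a bad position survives three operations: separating branches, exchanging $x$ and $y$, and translating $y$. Together with blow-ups, these resolve $R$.

\subsection{Separating branches}
Let $h$ be $y$ or $y/x$. Write $V=V^+\oplus V^0\oplus V^-$ according to the sign of $v_b(h)$. The pair $(x,y)$ restricts to coordinates on each non-zero summand. Let $\cC_h$ be the set of lattices
\[ L=L^+\oplus L^0\oplus L^-\quad\text{with}\quad hL^+\subset L^+,\quad hL^0=L^0,\quad h^{-1}L^-\subset L^-. \]

\begin{lemm}\label{lemm:separate}
If there is a bad position for $\cC_h$, then some variety $Y_{A'}$ for one of the three summands is not good.
\end{lemm}
\begin{proof}
Let $A$ be a normal bad position. Consider a chain in $Y_A$ and put $L=L_0$. By \eqref{equ:boundary} and periodicity, the map $L'\mapsto(hL'\cap L)+xL$ preserves the set of boundary members. Its $k$-th iterates at $L$ and at $xL$ are
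\[ (h^kL^++xL^+)\oplus L^0\oplus L^-\quad\text{and}\quad xL^+\oplus xL^0\oplus(h^kxL^-\cap L^-). \]
Taking $k$ large, we see that the chain passes through
\[ L\ \supset\ xL^+\oplus L^0\oplus L^-\ \supset\ xL^+\oplus xL^0\oplus L^-\ \supset\ xL. \]
The indices of these members are determined by the $d_i$. So the flag in $L/xL$ is a concatenation of flags in the three spaces $L^*/xL^*$. The three resulting chains have as positions the corresponding submatrices $A^+,A^0,A^-$ of $A$, and all other entries of $A$ vanish. Conversely, any three chains with these positions concatenate to a chain of position $A$. Hence $Y_A\cong Y_{A^+}\times Y_{A^0}\times Y_{A^-}$, compatibly with the graded pieces. One of the factors is therefore not good.
\end{proof}

\subsection{Exchanging the coordinates}
Suppose $v_b(y)>0$ for all $b$. Then $R$ is the image of the power series ring in $x$ and $y$. It is local with maximal ideal $\fm=(x,y)$, and $(y,x)$ is a pair of coordinates with the same ring.

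\begin{lemm}\label{lemm:exchange}
In this situation, if $(x,y)$ has a bad position for $\cC$, then so does $(y,x)$.
\end{lemm}
\begin{proof}
Let $L$ be a Hecke parameter with a flag $L=F_0\supsetneq\dots\supsetneq F_e=\fm L$. The lattices $y^kF_i+xL$ with $k\geq0$ are totally ordered and decrease to $xL$. Omitting repetitions, they define a chain for $(x,y)$, which we call \emph{generated} by the flag. The same flag generates a chain for $(y,x)$. We proceed in three steps.

i) \emph{Being generated depends only on the position.} Put $\Theta(L_j)=yL_j+xL$ for $0\leq j\leq p$. A generated chain has two properties: each $\Theta(L_j)$ is a member, and each member between $xL$ and $\fm L$ is of this form. Both can be read off from the position. Conversely, assume them. A high power of $\Theta$ sends every $L_j$ to $xL$. So if we start with a member different from $xL$ and repeatedly take preimages under $\Theta$, we reach a member containing $\fm L$. Thus the chain is generated.

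ii) \emph{The positions of the two chains generated by a flag determine each other.} We claim that the position for $(x,y)$ is equivalent to the type of the flag together with the numbers
\begin{equation}\label{equ:symm}
\dim L/(x^\alpha F_i+y^\beta F_j+xyL),\qquad \alpha,\beta\geq1.
\end{equation}
This suffices, since these data are symmetric in $x$ and $y$. The lattice in \eqref{equ:symm} is $L'+yL''$ for the members $L'=x^\alpha F_i$ and $L''=y^{\beta-1}F_j+xL$. So the position determines \eqref{equ:symm}.

Conversely, the case $\alpha=1$, $i=0$ gives the codimensions of the members, and hence the $d_i$. By periodicity it remains to find the size of $L'+yL''$ for
\[ L'=x^\alpha(y^kF_i+xL),\qquad L''=y^{\beta-1}F_j+xL, \]
where $\alpha\in\Z$, $k\geq0$ and $\beta\geq1$. For $\alpha<0$ the sum is $L'$. For $\alpha=0$ it is the larger of the members $L'$ and $y^\beta F_j+xL$. For $\alpha>0$ it is $x^\alpha F_i+y^\beta F_j+xyL$ if $k=0$, and $x^{\alpha+1}F_0+y^\beta F_j+xyL$ if $k>0$. This proves the claim.

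iii) \emph{Some bad position consists of generated chains.} Take a normal bad position with permutation $w=uz$, and let
\[ T=\{i\in[0,p)\mid z^{-1}(i)\geq0\}. \]
This is a final segment and a union of blocks, and it indexes the graded pieces of $\fm L/xL$. Since $yL\subset L$, we have $z^{-1}(T)\subset[0,p)$.

No orbit of $z$ on the blocks modulo $p$ lies entirely in $T$. Otherwise $z^{-1}$ would permute a set of blocks in $[0,p)$ and, being increasing, would fix one of them. If $j$ is the first element of this block, then $\Theta(L_j)=L_j\neq xL$. This is impossible, because $y$ is nilpotent on $L/xL$.

By Lemma~\ref{lemm:normal} we may therefore choose the bad position $A$ so that $u$ is the identity on $T$. Then $w^{-1}$ is increasing on $T$ and negative on the rest of $[0,p)$. By \eqref{equ:split}, the two properties in i) hold.

By i) and ii), passing to the other chain generated by the same flag is an isomorphism from $Y_A$ onto a variety $Y_{A'}$ for $(y,x)$. It keeps $L_0$. For $i\in T$, multiplication by $y$ induces a surjection $\gr_{w^{-1}(i)}\to\gr_i$ between bundles of equal rank. Iterating as in i), we see that every graded piece on $Y_A$ is isomorphic to some $F_j/F_{j+1}$, which is a graded piece on $Y_{A'}$. Hence $Y_{A'}$ is not good.
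\end{proof}

\subsection{Translating a coordinate}
\begin{lemm}\label{lemm:translate}
Let $y$ be a unit of $\tR$ and let $y'\in y+\C[[x]]$ be a non-zero-divisor. If all varieties $Y_{A'}$ for $(x,y')$ are good, then so are all $Y_A$ for $(x,y)$.
\end{lemm}
\begin{proof}
Suppose not, and let $w$ be critical for the set of all lattices. Since $yL_0=L_0$, we have $w\in S_p$. By the usual argument \cite{GP93}, we can take $w$ to be a product of distinct simple reflections in decreasing order. Indeed, suppose that $w=cv$, where $c$ is such a product of reflections $s_k$ with $k>j$, and $v\in\langle s_0,\dots,s_j\rangle$. If $v$ involves $s_j$, then $v=v's_jv''$ with $v',v''\in\langle s_0,\dots,s_{j-1}\rangle$ and with lengths adding up. The element $v'$ commutes with $c$. Moving it letter by letter to the end gives the critical permutation $(cs_j)(v''v')$. We conclude by descending induction on $j$.

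So $[0,p)$ is divided into intervals $[\alpha,\beta]$ with $w(\alpha)=\beta$ and $w(j)=j-1$ for $\alpha<j\leq\beta$. The $d_j$ are constant on each interval. Let $A$ be a bad position with this permutation. Among the chains with these $d_j$, the variety $Y_A$ is defined by the conditions
\begin{equation}\label{equ:hess}
L_\alpha+yL_\alpha=L_\alpha,\qquad L_j+yL_j=L_{j-1}\quad(\alpha<j\leq\beta)
\end{equation}
for all intervals. They are necessary by \eqref{equ:split}. Conversely, assume them. As $y$ is a unit, we get $yL_\alpha=L_\alpha$, so the position is block diagonal. For $\alpha<j\leq\beta$, multiplication by $y$ induces a surjection $\gr_j\to\gr_{j-1}$, so $a_{j-1,j}=d_j$. The row and column sums then force $a_{\beta\alpha}=d_\alpha$.

Every $L_j$ is a $\C[[x]]$-module, so $L_j+yL_j=L_j+y'L_j$. Hence \eqref{equ:hess} is also a condition on the position for $(x,y')$. So $Y_A$ is stratified by varieties $Y_{A'}$ for $(x,y')$ and is good, a contradiction.
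\end{proof}

\subsection{The stratification}
\begin{theo}\label{theo:local}
For all $\Lambda$, all coordinates $(x,y)$ and all positions $A$, the variety $Y_A$ is good. In particular, $\Heck^k(R,\Lambda)$ has a $\Gamma$-invariant stratification by equivariant towers over products of partial flag varieties of the spaces $\Lambda_b/t_b\Lambda_b$.
\end{theo}
\begin{proof}
The second statement is the case of period one. For the first, choose a counterexample with $\#B$ minimal, and among those one with $\dim\tR/R$ minimal.

If $y$ is a unit, let $c_0$ be its constant term on one branch. For general $c_1\in\C$, the element $y-c_0-c_1x$ is a non-zero-divisor and not a unit. It defines the same ring $R$. So by Lemma~\ref{lemm:translate} we may assume that $y$ is not a unit.

The ring $R$ is a product of complete local rings, in each of which $y$ is a unit or lies in the maximal ideal. So every $R$-lattice belongs to $\cC_y$. By Lemma~\ref{lemm:separate} and the minimality of $\#B$, we get $v_b(y)>0$ for all $b$. Thus $R$ is local with maximal ideal $\fm=(x,y)$.

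Suppose $R=\tR$. Then there is one branch, and $x$ or $y$ is a uniformiser. By Lemma~\ref{lemm:exchange} we may assume that $x$ is. Then $L_0=\Lambda$, and the position of a chain depends only on the $d_i$, because $y\in\C[[x]]$. So $Y_A$ is a flag variety of $\Lambda/x\Lambda$, which is good. Hence $R\neq\tR$. In particular $\fm$ is not principal, and neither $y/x$ nor $x/y$ lies in $R$.

Let $\cC^{(k)}$ be the set of lattices $\fm^kL$, where $L$ is an $R$-lattice. We claim that for every $k$ there is a bad position for $\cC^{(k)}$, with $\Lambda$ replaced by $\fm^k\Lambda$. This is our assumption for $k=0$. Given a bad position for $\cC^{(k)}$, take a normal one, $A$. By \eqref{equ:boundary} we have $\fm L_0=L_e$ for an index $e$ determined by $A$. The ideal $\fm\tR$ is invertible, so the conditions $\tR L_0=\fm^k\Lambda$ and $\tR L_e=\fm^{k+1}\Lambda$ are equivalent. Hence renumbering the chain so that $L_e$ gets the index $0$ is an isomorphism from $Y_A$ onto a variety $Y_{A'}$ for $\fm^{k+1}\Lambda$. The group $\Gamma$ is unchanged, and multiplication by a generator of $\fm\tR$ identifies the flag varieties. So $A'$ is bad for $\cC^{(k+1)}$.

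Let $R'\subset\tR$ be the blow-up of $R$ at $\fm$. The ideal $\fm R'$ is invertible, and $\fm^k=\fm^kR'$ for large $k$ \cite[Section~1]{Li71}. So each local factor of $R'$ contains $y/x$ or $x/y$, and the sign of $v_b(y/x)$ is constant on the branches of this factor. Therefore every $R'$-lattice belongs to $\cC_{y/x}$, and $\cC^{(k)}\subset\cC_{y/x}$ for large $k$. We obtain a bad position for $\cC_{y/x}$. By Lemma~\ref{lemm:separate} and the minimality of $\#B$, the sign of $v_b(y/x)$ is the same for all $b$.

If $v_b(y/x)\geq0$, then $L_0$ is stable under $y/x$ for all chains in this position. Replacing $y$ by $y/x$ only renumbers the columns of the position. So we have a counterexample for $(x,y/x)$. If $v_b(y/x)<0$, Lemma~\ref{lemm:exchange} gives a bad position for $(y,x)$ in which $L_0$ is always stable under $x/y$. This is a counterexample for $(y,x/y)$. In both cases the new ring strictly contains $R$, which contradicts the minimality of $\dim\tR/R$.
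\end{proof}

The complete local ring of a reduced plane curve singularity has the form $\C[[x]][y]$ for a pair of coordinates. Indeed, choose generators $x,y$ of the maximal ideal which vanish identically on no branch, and apply the Weierstrass preparation theorem.

\begin{coro}\label{coro:cells}
The variety $\Heck^k(R,\tR)$ has an $\tR^\times$-invariant stratification by varieties $(\C^*)^r\times\C^s$. The affine Springer fibre of any regular semisimple element, in the affine Grassmannian of $\GL(n)$, is a disjoint union of locally closed subvarieties of this form.
\end{coro}
\begin{proof}
For $\Lambda=\tR$ the flag varieties are points and the tautological bundles are lines. So the first claim follows from Theorem~\ref{theo:local} and Lemma~\ref{lemm:rankone}.

Let $y\in\mathfrak{gl}(n,\C((x)))$ be regular semisimple with non-empty affine Springer fibre. Then $y$ is integral. After adding a constant, we may assume that it is invertible. So $(x,y)$ are coordinates on $\FF=\C((x))[y]$, and the fibre is the set of $R$-lattices $L\subset\FF$. Fixing $\tR L$ and $\dim\tR L/L$ partitions it into translates of the varieties $\Heck^k(R,\tR)$.
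\end{proof}

\section{Stratification of Singular Hitchin Fibres}\label{sec:global}
Let $C$ be a reduced projective curve with planar singularities. By a quasi-parabolic bundle on $\tilde C$ we mean a vector bundle with a flag in its fibre at each preimage of a singular point. On the stack of such bundles of a given type, the tautological bundles are the graded pieces of these flags.

\begin{theo}\label{theo:stack}
The stack $\TF$ has a stratification refining the $\TF^{\mathbf k}$, such that each stratum is a tower over the stack of quasi-parabolic bundles on $\tilde C$ of some type. The vector bundle underlying the image of $\cF$ is $\tilde\cF$. The stratum containing $\cF$ depends only on the isomorphism classes of its completed stalks at the singular points.
\end{theo}
\begin{proof}
Apply Theorem~\ref{theo:local} at each singular point, take products, and form the associated bundles in Proposition~\ref{prop:global}. The bundle associated with the product of flag varieties is the stack of quasi-parabolic bundles. Equivariant vector bundles, filtrations and torsors descend. The isomorphism class of the completed stalk at $c$ determines the $\Gamma_c$-orbit of the Hecke parameter, which gives the last statement.
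\end{proof}

The spectral correspondence of Section~\ref{sec:prel} translates this as follows.

\begin{coro}\label{coro:stack}
Let $a$ be any characteristic polynomial. The stack of generically semisimple $M$-twisted Higgs bundles with characteristic polynomial $a$ has a stratification by towers over stacks of quasi-parabolic bundles on the normalisation of the reduced spectral curve. If $a$ has no multiple factor, this is the whole fibre of the Hitchin stack, and the base is the stack of line bundles.
\end{coro}

We return to the moduli space $\mathcal{M}$ with determinant $\Delta$. For a divisor $D$ on $X$, put
\[ \mathcal{P}_D=\{N\in\Pic(\tS)\mid \Nm(N)\cong\Delta\otimes\det(\tilde\pi_*\O_{\tS})(-D)\}. \]
The norm map is surjective, so this is a torsor under $\Prym(\tS)$.

\begin{theo}\label{theo:main}
Let the spectral curve $\Sigma$ of $a$ be irreducible and reduced. Then $\Hit^{-1}(a)$ has a stratification with the following properties. For each stratum $\cS$ there are an effective divisor $D$ on $X$ and points $b_1,b_1',\dots,b_r,b_r'\in\tS$ such that $\Eig$ factors as
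\[ \cS\to\mathcal{G}=\{(N,\phi_1,\dots,\phi_r)\mid N\in\mathcal{P}_D,\ \phi_j\colon N_{b_j}\xrightarrow{\sim}N_{b'_j}\}\to\mathcal{P}_D. \]
The first map is an iterated torsor under $s$ line bundles, and $\mathcal{G}$ is a torsor under an extension of $\Prym(\tS)$ by $(\C^*)^r$. The composite is a Zariski locally trivial $(\C^*)^r\times\C^s$-bundle.
\end{theo}
\begin{proof}
The dual Higgs bundle $(E^\vee,\Phi^\vee)$ has the same spectral curve. Let $\cF$ be its spectral sheaf. This identifies $\Hit^{-1}(a)$ with the locus $\det\pi_*\cF\cong\Delta^{-1}$ in the compactified Jacobian. The surjection $\tilde\pi^*E^\vee\to\tilde\cF$ intertwines the Higgs field with $\lambda$. Dualising it gives $\Eig(E,\Phi)=\tilde\cF^{-1}$.

Apply Theorem~\ref{theo:stack} in rank one, and refine the strata by Lemma~\ref{lemm:rankone}. The tautological bundles have the fibres $\tilde\cF_b$. A trivialisation of $\cF$ at a smooth point is the same as a trivialisation of $\tilde\cF$ there. So we obtain a stratification of the compactified Jacobian, in all degrees, whose strata have the structure of Lemma~\ref{lemm:rankone} over $\Pic(\tS)$.

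On a stratum the divisor $D=\sum_ck_c\,\pi(c)$ is constant, and
\[ (\det\pi_*\cF)(D)\cong\det\tilde\pi_*\tilde\cF\cong\Nm(\tilde\cF)\otimes\det\tilde\pi_*\O_{\tS}. \]
So the determinant condition is equivalent to $\tilde\cF^{-1}\in\mathcal{P}_D$. Restricting each bundle to this locus gives the strata $\cS$ and the stated factorisation. Finally, the tuples $(N,\phi_1,\dots,\phi_r)$ with $N\in\Prym(\tS)$ form a group under the tensor product. It is an extension of $\Prym(\tS)$ by $(\C^*)^r$ and acts simply transitively on $\mathcal{G}$.
\end{proof}

\begin{rema}
The strata are invariant under tensoring the spectral sheaf with line bundles of trivial norm. For $n=2$, the divisor $D$ and the Higgs divisor of \cite{Ho20a} add up to the maximal Higgs divisor, so each of our strata lies in one of Horn's. The case of an unbranched covering $\tS\to X$ needs no separate treatment.
\end{rema}

\begin{rema}\label{rema:nilp}
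Theorem~\ref{theo:main} does not extend to non-reduced spectral curves. Let $X$ have genus at least two, and take $n=2$, $M=K_X$, $\deg\Delta$ odd and $a=0$. The reduced spectral curve is $X$, whose Prym variety is a point. The fibre $\Hit^{-1}(0)$ is projective and is a deformation retract of the smooth variety $\mathcal{M}$, so its cohomology is pure. It has $H^3\neq0$ by \cite{Hi87a}. On the other hand, a variety stratified by products $(\C^*)^r\times\C^s$ has only even weights in its compactly supported cohomology.
\end{rema}

\section{Other Structure Groups}\label{sec:other}
Let $G$ be simple and simply connected, and let $M$ have large even degree. A point $a$ of the Hitchin base is \emph{anisotropic} if it is generically regular semisimple and the generic fibre of its regular centraliser $J_a$ is an anisotropic torus. The Hitchin fibre is then a proper Deligne--Mumford stack, and we write $\Hit_G^{-1}(a)$ for its coarse space. Let $P_a$ be the stack of $J_a$-torsors and let $A_a$ be the largest abelian variety quotient of its neutral component. For $\SL(n,\C)$, anisotropic means that $\Sigma$ is irreducible and reduced, and $A_a$ is isogenous to the neutral component of $\Prym(\tS)$.

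For $v\in X$ with local coordinate $t$, let $\cX_v$ be the affine Springer fibre of $a$ at $v$. The group $P_v=J_a(\C((t)))/J_a(\C[[t]])$ acts on it, freely on the non-empty regular locus. We use three results of Ng\^o \cite[Proposition~3.5.1, Section~3.7, Proposition~4.15.1]{Ng10}. For the product formula over $\C$, see also \cite[Theorem~4.3.8]{BC22}.
\begin{itemize}
\item[(N1)] The pair $(\cX_v,P_v)$ does not change if $a$ is changed to sufficiently high order at $v$.
\item[(N2)] If the order of the discriminant at $v$ equals the codimension of the fixed space of the local monodromy in the Cartan subalgebra, then $P_v$ acts simply transitively on $\cX_v$.
\item[(N3)] The natural map from the contracted product $P_a\times^{\prod P_v}\prod\cX_v$, taken over the zeros of the discriminant, to the Hitchin fibre is a homeomorphism.
\end{itemize}

The case $C_3$ of the next lemma goes back to Bernstein and Kazhdan \cite[Appendix]{KL88}. Cohomology has rational coefficients.

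\begin{lemm}\label{lemm:elliptic}
Let $H$ be simply connected of type $B_3$, $C_3$ or $D_4$. There is a topologically nilpotent regular semisimple $\gamma\in\fh((t))$ with the following properties. Its centraliser in $H(\C((t)))$ is the product of a finite group $S$ and a pro-unipotent group. Its affine Springer fibre $\cX_\gamma$ is projective, and $H^*(\cX_\gamma)^S$ has a non-zero Hodge component of type $(k+1,k)$ for some $k$.
\end{lemm}
\begin{proof}
Let $\rho$ be half the sum of the positive coroots. Grade $\fh=\fh_0\oplus\fh_1$ by the parity of the height of roots, and let $H_0\subset H$ be the fixed group of the corresponding involution. This is the Cartan involution of the split real form. So a general $\xi\in\fh_1$ is regular semisimple, and the involution acts on its centraliser torus by inversion. For odd $d>0$, put
\[ \gamma=t^{d/2}\Ad(t^{-\rho/2})\xi\in\fh((t)). \]
The centraliser of $\gamma$ is a product of norm one tori of $\C((t^{1/2}))/\C((t))$. So $\cX_\gamma$ is projective \cite{KL88}, and the centraliser has the stated form, with $S$ the stabiliser of $\xi$ in $H_0$.

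By \cite{GKM06}, the orbits of the parahoric subgroup attached to $\rho/2$ stratify $\cX_\gamma$ by iterated affine space bundles over smooth projective Hessenberg varieties. Let $\mu$ be the sum of $\rho/2$ and an element of the coroot lattice, and assume that $\mu$ is regular for $H_0$. The corresponding Hessenberg variety is
\[ \{g\in H_0/B_0\mid(g^{-1}\xi)_\alpha=0\text{ for all weights $\alpha$ of $\fh_1$ with }\alpha(\mu)>d/2\}, \]
where $B_0$ is the Borel subgroup whose roots are negative on $\mu$. All projections are $S$-equivariant, and the strata have pure compactly supported cohomology. So the long exact sequences break into short ones. It therefore suffices to find one Hessenberg variety with a non-zero $S$-invariant holomorphic $1$-form.

By taking $d$ large, we can make $(\mu,d/2)$ approximate any given ray. Consider the following rays.
\[
\begin{array}{c|c|c|c|c}
H&\fh_0&\fh_1&\mu&d/2\\ \hline
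C_3&\mathfrak{gl}_3&\mathrm{Sym}^2\C^3\oplus(\mathrm{Sym}^2\C^3)^\vee&(1,0,-1)&3/2\\
B_3&\mathfrak{sl}_2^{3}&\mathrm{Sym}^2\C^2\otimes\C^2\otimes\C^2&(1,3,3)&5\\
D_4&\mathfrak{sl}_2^{4}&(\C^2)^{\otimes4}&(1,1,3,3)&5
\end{array}
\]
For $C_3$, the weights above the threshold are $(2,0,0)$ and $(0,0,-2)$. The variety consists of the flags in $\P^2$ whose point lies on one conic and whose line is tangent to another. For $B_3$, the weights are $(2,1,1)$ and $(0,1,1)$. The condition says that the binary quadratic form $\xi(\,\cdot\,,p_2,p_3)$ has the double root $p_1$. For $D_4$, the weights are $(1,1,1,1)$, $(-1,1,1,1)$ and $(1,-1,1,1)$. The condition says that $p_1$ and $p_2$ lie in the left and right kernel of the bilinear form $\xi(\,\cdot\,,\,\cdot\,,p_3,p_4)$.

For general $\xi$ these forms are nowhere zero. So in the last two cases the variety is isomorphic to the curve of bidegree $(2,2)$ in $\P^1\times\P^1$ on which the form degenerates. In all three cases we obtain a non-empty curve, which is smooth for general $\xi$ by Kleiman's transversality theorem. It is the zero locus of an $S$-invariant section of a vector bundle whose determinant is $H_0$-equivariantly the anticanonical bundle of the ambient variety. For $C_3$ this holds because the two weights add up to $(2,0,-2)$, the sum of the positive roots of $\mathfrak{gl}_3$. For the other two it holds because $H_0$ is semisimple. By adjunction, the curve has a non-zero $S$-invariant $1$-form.
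\end{proof}

\begin{theo}\label{theo:other}
Let $G$ have rank at least three and not be of type $A$. If $\deg M$ is even and sufficiently large, there is an anisotropic $a$ such that $\Hit_G^{-1}(a)$ has no stratification by \'etale locally trivial $(\C^*)^r\times\C^s$-bundles over varieties of dimension at most $\dim A_a$.
\end{theo}
\begin{proof}
The Dynkin diagram shows that $G$ has a Levi subgroup $G'$ whose derived group $H$ is simply connected of type $B_3$, $C_3$ or $D_4$. Let $Z$ be the connected centre of $G'$. Choose $\gamma$ as in Lemma~\ref{lemm:elliptic}, and choose $\zeta\in\mathrm{Lie}(Z)$ with centraliser $G'$. The roots outside $G'$ take unit values on $\zeta+\gamma$. So the affine Springer fibres of $\zeta+\gamma$ for $G$ and for $G'$ coincide \cite[Section~5]{KL88}.

The part of this fibre in the neutral component of the affine Grassmannian of $G'$ is $\cX_\gamma$. Since $Z\to G'/H$ is an isogeny, the stabiliser of this part in the centraliser of $\zeta+\gamma$ is generated by $Z(\C[[t]])$ and the centraliser of $\gamma$ in $H(\C((t)))$. The first of these groups acts trivially. So the stabiliser $P'$ of $\cX_\gamma$ in the local group $P_v$ has unipotent neutral component, and $S$ surjects onto $\pi_0(P')$.

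Fix two points $v,v'\in X$. Choose $a$ to agree to high order with the invariants of $\zeta+\gamma$ at $v$, and with $(0,\dots,0,t)$ at $v'$, where the last entry is the invariant of highest degree. If $\deg M$ is large, we can still prescribe the $1$-jet of $a$ at any third point. So a general such $a$ meets the discriminant transversally away from $v$ and $v'$. At $v'$ the local monodromy is a Coxeter element, and the order of the discriminant is the rank of $G$. Hence $a$ is anisotropic, and (N2) applies at every point except $v$.

By (N1) and (N3), the Hitchin fibre has an open and closed part homeomorphic to $P_a\times^{P'}\cX_\gamma$. The cohomology of this part is
\[ \big(H^*(P_a)\otimes H^*(\cX_\gamma)\big)^S. \]
The group $S$ acts on $P_a$ by translations, so this contains $H^*(A_a)\otimes H^*(\cX_\gamma)^S$ as a mixed Hodge substructure. Thus the cohomology of the compact space $\Hit_G^{-1}(a)$ has a Hodge type $(i,j)$ with $i-j=\dim A_a+1$.

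On the other hand, the compactly supported cohomology of a variety of dimension at most $\dim A_a$ has only Hodge types with $|i-j|\leq\dim A_a$. This property passes to products with $(\C^*)^r\times\C^s$. It descends along finite \'etale coverings, and it passes from the strata of a stratification to the whole space. An \'etale locally trivial bundle becomes trivial on finite \'etale coverings of the strata of a stratification of its base. So a stratification as in the statement cannot exist.
\end{proof}

\begin{thebibliography}{GMO22}
\bibitem[BNR89]{BNR89} A.~Beauville, M.~S.~Narasimhan, S.~Ramanan, \emph{Spectral curves and the generalised theta divisor}, J. Reine Angew. Math. 398 (1989).
\bibitem[B\'e85]{Be85} R.~B\'edard, \emph{On the Brauer liftings for modular representations}, J. Algebra 93 (1985).
\bibitem[B\v{C}22]{BC22} A.~Bouthier, K.~\v{C}esnavi\v{c}ius, \emph{Torsors on loop groups and the Hitchin fibration}, Ann. Sci. \'Ec. Norm. Sup\'er. 55 (2022).
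\bibitem[DL76]{DL76} P.~Deligne, G.~Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976).
\bibitem[GP93]{GP93} M.~Geck, G.~Pfeiffer, \emph{On the irreducible characters of Hecke algebras}, Adv. Math. 102 (1993).
\bibitem[GKM06]{GKM06} M.~Goresky, R.~Kottwitz, R.~MacPherson, \emph{Purity of equivalued affine Springer fibers}, Represent. Theory 10 (2006).
\bibitem[GMO22]{GMO22} E.~Gorsky, M.~Mazin, A.~Oblomkov, \emph{Generic curves and non-coprime Catalans}, arXiv:2210.12569.
\bibitem[GO13]{GO13} P.~Gothen, A.~Oliveira, \emph{The singular fibre of the Hitchin map}, Int. Math. Res. Not. (2013).
\bibitem[GK85]{GK85} G.-M.~Greuel, H.~Kn\"orrer, \emph{Einfache Kurvensingularit\"aten und torsionsfreie Moduln}, Math. Ann. 270 (1985).
\bibitem[He07]{He07} X.~He, \emph{Minimal length elements in some double cosets of Coxeter groups}, Adv. Math. 215 (2007).
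\bibitem[Hi87a]{Hi87a} N.~Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. 55 (1987).
\bibitem[Hi87b]{Hi87b} N.~Hitchin, \emph{Stable bundles and integrable systems}, Duke Math. J. 54 (1987).
\bibitem[Ho20a]{Ho20a} J.~Horn, \emph{Semi-abelian spectral data for singular fibres of the $\SL(2,\C)$-Hitchin system}, arXiv:2003.07806.
\bibitem[Ho20b]{Ho20b} J.~Horn, \emph{$\mathfrak{sl}(2)$-type singular fibres of the symplectic and odd orthogonal Hitchin system}, arXiv:2011.02192.
\bibitem[KL88]{KL88} D.~Kazhdan, G.~Lusztig, \emph{Fixed point varieties on affine flag manifolds}, with an appendix by J.~Bernstein and D.~Kazhdan, Israel J. Math. 62 (1988).
\bibitem[KT22]{KT22} O.~Kivinen, C.-C.~Tsai, \emph{Shalika germs for tamely ramified elements in $GL_n$}, arXiv:2209.02509.
\bibitem[Li71]{Li71} J.~Lipman, \emph{Stable ideals and Arf rings}, Amer. J. Math. 93 (1971).
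\bibitem[LS91]{LS91} G.~Lusztig, J.~M.~Smelt, \emph{Fixed point varieties on the space of lattices}, Bull. London Math. Soc. 23 (1991).
\bibitem[Ng10]{Ng10} B.~C.~Ng\^o, \emph{Le lemme fondamental pour les alg\`ebres de Lie}, Publ. Math. IH\'ES 111 (2010).
\bibitem[Ob26a]{Ob26a} A.~Oblomkov, \emph{Cabling and equisingularity for lattice counts on plane curve singularities}, arXiv:2611.39280.
\bibitem[Ob26b]{Ob26b} A.~Oblomkov, \emph{Motivic polynomiality and elliptic Hall operators for plane branches}, arXiv:2612.10126.
\bibitem[Pi07]{Pi07} J.~Piontkowski, \emph{Topology of the compactified Jacobians of singular curves}, Math. Z. 255 (2007).
\end{thebibliography}

\end{document}
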